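\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\cLie}{\widehat{\mathsf{Lie}}[1]_\infty}
\newcommand{\sMC}{\mathcal{MC}}
\newcommand{\Om}{\Omega}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
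\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf Complete $L_\infty$-algebras and the converse\\ of the Goldman--Millson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which $\infty$-morphisms of complete filtered $L_\infty$-algebras induce homotopy equivalences of Maurer--Cartan spaces with coefficients in every commutative dg algebra. They are the morphisms that induce isomorphisms on Chevalley--Eilenberg homology with compact supports. No finiteness or boundedness hypothesis is needed. These morphisms are the weak equivalences of a category of fibrant objects on which all the Maurer--Cartan functors are exact. This class is the largest possible, and it strictly contains the filtered quasi-isomorphisms used by Rogers. When the associated graded mapping cone has finite-dimensional cohomology, we show that it suffices to test on the graded fields $\FF[u^{\pm1}]$. We also prove a sharp Goldman--Millson theorem for each page of the spectral sequence.
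\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complete $L_\infty$-algebra $L=\cF_1L\supseteq\cF_2L\supseteq\cdots$ over a field $\kk$ of characteristic zero determines a Kan complex $\sMC(L)$, whose vertices are the solutions of the Maurer--Cartan equation. More generally, each $\mathbb Z$-graded commutative dg algebra (cdga) $B$ gives a Kan complex $\sMC(L;B):=\sMC(L\ct B)$. These spaces describe families of solutions, extensions of scalars, and mapping spaces in rational homotopy theory.

Let $\cLie$ be the category of complete (shifted) $L_\infty$-algebras and filtered $\infty$-morphisms. A morphism is a \emph{filtered quasi-isomorphism} if its tangent map is a quasi-isomorphism on every $\cF_n$. It is a \emph{fibration} if its tangent map is surjective on every $\cF_n$. Building on his work with V.\ Dolgushev \cite{DR}, C.\ Rogers proved the following form of the Goldman--Millson theorem. He attributes its first assertion to E.\ Getzler.

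\begin{theorem*}[Thms.\ 1 and 2 of \cite{Rog}]
These two classes make $\cLie$ a category of fibrant objects (CFO), and $\sMC$ is an exact functor to Kan complexes. In particular, $\sMC$ sends filtered quasi-isomorphisms to homotopy equivalences.
\end{theorem*}

The same conclusion follows for every $\sMC(-;B)$. The hypothesis is far from necessary. It can be destroyed by reindexing a filtration, which has no effect on Maurer--Cartan spaces. Worse, there are morphisms that induce isomorphisms on every $\sMC(-;B)$ and are not filtered quasi-isomorphisms for any choice of filtrations (Example \ref{ex:henon}).

In this paper we replace the hypothesis by a linear condition that is both necessary and sufficient. To obtain such a condition one has to let the coefficients vary, since the single space $\sMC(L)$ depends on the arithmetic of $\kk$. For instance, if the Maurer--Cartan equation is $t+t^3=0$, then $\sMC(L)$ is one point over $\mathbb R$ and three points over $\mathbb C$.

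\subsection{Main results}
Call a closed subalgebra $W\subseteq L$ \emph{compact} if its image in each $L/\cF_nL$ is finite-dimensional. It has a Chevalley--Eilenberg cdga $C^*(W)$ of polynomial functions. For a graded vector space $V$, the \emph{Chevalley--Eilenberg homology with compact supports} is
\[
H^c(L;V):=\varinjlim_{W}\ \Hom\bigl(H(C^*(W)),V\bigr).
\]
We call $\Phi\colon L\to L'$ a \emph{CE-equivalence} if it induces an isomorphism on $H^c(-;V)$ for all $V$. It is enough to check one particular $V$ of countable dimension (Prop.\ \ref{prop:pro}).

\begin{main}[Thm.\ \ref{thm:main}]\label{A}
For any morphism $\Phi\colon L\to L'$ in $\cLie$, the following are equivalent:
\begin{enumerate}
\item $\sMC(L;B)\to\sMC(L';B)$ is a homotopy equivalence for every cdga $B$.
\item $\pi_0\sMC(L;B)\to\pi_0\sMC(L';B)$ is a bijection for every cdga $B$.
\item $\Phi$ has a polynomial homotopy inverse on compact subalgebras.
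\item $\Phi$ is a CE-equivalence.
\end{enumerate}
\end{main}

Condition (3) is a Whitehead theorem, and is made precise in Sec.\ \ref{sec:GM}. From Theorem \ref{A} we obtain the optimal form of the theorem quoted above.

\begin{main}[Thm.\ \ref{thm:cfo}]\label{B}
The CE-equivalences and the fibrations make $\cLie$ a CFO on which $\sMC(-;B)$ is exact for every cdga $B$. The CE-equivalences strictly contain the filtered quasi-isomorphisms, and they contain the weak equivalences of every CFO structure on $\cLie$ for which all these functors are exact.
\end{main}

\subsection{Applications}
We give two criteria that make no reference to compact subalgebras. The \emph{defect} of $\Phi$ is the total dimension of the cohomology of the associated graded mapping cone of its tangent map. Thus the filtered quasi-isomorphisms are the morphisms of defect zero.

\begin{main}[Thm.\ \ref{thm:defect}]\label{C}
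A morphism $\Phi$ of finite defect is a CE-equivalence if and only if $\sMC(\Phi;\FF[u^{\pm1}])$ is a homotopy equivalence for every algebraically closed field $\FF\supseteq\kk$. Here $|u|=2$.
\end{main}

For the second criterion, let $\sMC^{(r)}(L)$ be the union of those components of $\sMC(L)$ that have a vertex in $\cF_rL$. We index the spectral sequence of a filtered complex so that $E_1=H(\gr)$.

\begin{main}[Thm.\ \ref{thm:page}]\label{D}
If the tangent map of $\Phi$ induces an isomorphism on the page $E_r$, then $\sMC^{(r)}(L\ct B)\to\sMC^{(r)}(L'\ct B)$ is a homotopy equivalence for every cdga $B$. If moreover $L=\cF_rL$ and $L'=\cF_rL'$, then $\Phi$ is a CE-equivalence.
\end{main}

Section \ref{sec:ex} rules out the natural strengthenings. Theorem \ref{A} fails if one tests only $V=\kk$, or uses the ordinary or completed Chevalley--Eilenberg chain complex. Theorem \ref{C} fails for infinite defect. In Theorem \ref{D}, $\cF_r$ cannot be replaced by $\cF_{r-1}$.

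\subsection{Related work}
\begin{itemize}[leftmargin=20pt]
\item The line of results from W.\ Goldman and J.\ Millson \cite{GM}, through \cite{Get09}, to \cite{DR,Rog} gives sufficient conditions. D.\ Calaque, R.\ Campos and J.\ Nuiten \cite{CCN} and E.\ Getzler \cite{Get24} extended the theorems of \cite{Rog} to operadic and curved settings. There too, weak equivalences are detected on the associated graded. We do not treat curvature here. The results of \cite{DR,Rog} are an input to our proofs.

\item For inverse limits of finite-dimensional nilpotent dg Lie algebras, A.\ Lazarev and M.\ Markl \cite{LM} took the quasi-isomorphisms of Chevalley--Eilenberg algebras as weak equivalences. See also \cite{RN} and \cite[Lemma 7.1]{Yal}. When $L$ and $L'$ are themselves compact, Theorem \ref{A} reduces to the known fact that $C^*(L)$ is a cofibrant cdga representing $\sMC(L;-)$. Our contribution is the general case, where no representing cdga is available. The principle that homology detects equivalences of nilpotent objects goes back to E.\ Dror \cite{Dro}.

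\item A.\ Berglund \cite[Cor.\ 1.2]{Ber} characterized the equivalences of the single space $\sMC(L)$, with bijectivity on $\pi_0$ as one of the conditions. The model structures of \cite{RNV,Roc,CF} concern strict morphisms, and their weak equivalences are transferred from simplicial sets or from coalgebras. To our knowledge, none of these works characterizes the equivalences for arbitrary cdga coefficients.

\item Periodic fields were used as residue fields of rational ring spectra by A.\ Mathew \cite{Mat} and by R.\ Burklund, T.\ Schlank and A.\ Yuan \cite{BSY}. Our Lemma \ref{lem:null} is an elementary form of the rational Nullstellensatz of \cite{BSY}. Theorem \ref{C} is analogous to the pointwise criterion for equivalences of derived manifolds; see \cite{Car}.

\item S.\ Schwarz \cite{Sch} first proved a Goldman--Millson theorem for later pages; see also \cite[Thm.\ 26]{FW}. He assumes that certain cohomology groups in filtration below $r$ vanish. Theorem \ref{D} needs no such assumption. His page condition is the vanishing of $E_r$ of the mapping cone, which in general differs from ours. Our proof uses P.\ Deligne's d\'ecalage \cite{Del}.
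\end{itemize}

\section{Conventions}

All objects are $\mathbb Z$-graded and unbounded, and differentials have degree $1$. Limits are formed degreewise, and ``finite-dimensional'' refers to total dimension. All cdgas are unital.

An object $L$ of $\cLie$ has graded symmetric brackets $Q_m$ of degree $1$, with $Q_1=d$, and satisfies $L=\varprojlim L/\cF_nL$. A morphism $\Phi$ has components $\Phi_m$ of degree $0$ for $m\ge1$. Its tangent map is $\Phi_1$, and it is \df{strict} if $\Phi_m=0$ for $m\geq2$. Both $Q_m$ and $\Phi_m$ send $\cF_{i_1}\otimes\dots\otimes\cF_{i_m}$ into $\cF_{i_1+\dots+i_m}$. We write $\gr_n=\cF_n/\cF_{n+1}$. By completeness, $\Phi$ is a filtered quasi-isomorphism if and only if every $\gr_n\Phi_1$ is a quasi-isomorphism.

The set $\MC(L)$ consists of those $\alpha\in L^0$ with $\sum_m Q_m(\alpha,\dots,\alpha)/m!=0$, and $\Phi_*\alpha:=\sum_m\Phi_m(\alpha,\dots,\alpha)/m!$. Put $L\ct B:=\varprojlim\,(L/\cF_nL)\otimes B$. If $\Om_m$ denotes the polynomial forms on $\Delta^m$, then
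\[
\sMC(L;B)_m=\MC\bigl(L\ct(B\otimes\Om_m)\bigr).
\]
We write $\alpha\sim\beta$ for vertices in the same component. A cdga map $g$ induces a map $g_\sharp$ on these spaces, and $g_\sharp$ commutes with $\Phi_*$.

We use the following known results. CFOs are understood in the sense of \cite{Bro}. A functor between them is exact if it preserves the terminal object, fibrations, acyclic fibrations, and pullbacks along fibrations.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The theorem quoted in the introduction. It implies that every morphism factors as a filtered quasi-isomorphism followed by a fibration. Moreover, for every cdga $B$ the functor $\MC(-\ct B)$ preserves pullbacks along fibrations \cite[Prop.\ 7.9 and the preceding reduction]{Rog}.
\item\label{F2} The tangent map of a fibration has a filtered linear section. Every fibration becomes strict after precomposition with an isomorphism whose tangent map is the identity \cite[Lemma 4.3, Prop.\ 6.3]{Rog}.
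\item\label{F3} A map of complete complexes that is a surjective quasi-isomorphism on each $\cF_n$ is a filtered deformation retraction \cite[Prop.\ 4.13]{Rog}.
\item\label{F4} For $i\ge1$ there is an isomorphism $\pi_i(\sMC(L),0)\cong H^{-i}(L)$, natural for strict morphisms \cite[Thm.\ 1.1 and Sec.\ 5]{Ber}.
\item\label{F5} If the maps in a tower of complexes are surjective and induce zero on cohomology, then the limit is acyclic. This follows from the Milnor exact sequence.
\end{enumerate}

\section{Chevalley--Eilenberg homology with compact supports}

\subsection{Compact subalgebras}

\begin{definition}
Let $L\in\cLie$. A graded subspace of $L$ is \df{precompact} if its image in each $L/\cF_nL$ is finite-dimensional. A \df{compact subalgebra} is a closed precompact subspace that is stable under all the $Q_m$. With the induced filtration it is an object of $\cLie$.
\end{definition}

\begin{lemma}\label{lem:compact}
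Let $\Phi\colon L\to L'$ be a morphism in $\cLie$.
\begin{enumerate}
\item Every precompact $U\subseteq L$ lies in a compact subalgebra. In particular, the compact subalgebras form a directed set.
\item For every compact $W\subseteq L$ there is a compact $W'\subseteq L'$ such that $\Phi$ restricts to a morphism $W\to W'$.
\item For every cdga $B$, the space $\sMC(L;B)$ is the directed union of the $\sMC(W;B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U_n\subseteq L/\cF_nL$ be the span of all iterated brackets, formed using the $Q_m$ with $m\ge2$, of elements of $U+dU$. We include the elements of $U+dU$ themselves. The $L_\infty$-relations show that $U_n$ is stable under $d$. An iterated bracket with at least $n$ inputs vanishes in $L/\cF_nL$, so $U_n$ is finite-dimensional. The maps $U_{n+1}\to U_n$ are surjective, and $\varprojlim U_n$ is the required subalgebra.

(2) Modulo $\cF_n$, the map $\Phi_m$ vanishes for $m\ge n$, and otherwise depends only on its inputs modulo $\cF_n$. Hence $\sum_m\Phi_m(W,\dots,W)$ is precompact, and (1) applies.

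(3) A homogeneous element of $L\ct B$ is a series $\sum_n a_n$ with $a_n$ in the algebraic tensor product $\cF_nL\otimes B$. The left tensor factors of the $a_n$ span a precompact subspace. Apply this with $B\otimes\Om_m$ in place of $B$, and use (1).
\end{proof}

\subsection{The Chevalley--Eilenberg algebra}
For compact $W$, let $W^\vee:=\varinjlim\,(W/\cF_nW)^*$. Let $C^*(W)$ be the free graded commutative algebra $\Sym(W^\vee)$, with differential dual to the brackets. It has countable dimension. Since each $W/\cF_nW$ is finite-dimensional, $(W\ct B)^0$ is the set of degree $0$ linear maps $W^\vee\to B$. This identification restricts to the usual natural bijection
\begin{equation}\label{eq:rep}
\Hom_{\mathsf{cdga}}(C^*(W),B)\cong\MC(W\ct B),\qquad g\mapsto g_\sharp\tau_W,
\end{equation}
where $\tau_W\in\MC(W\ct C^*(W))$ is the universal element. We also regard $\tau_W$ as an element of $\MC(L\ct C^*(W))$. An inclusion of compact subalgebras induces a surjective restriction map on $C^*$.

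Fix $\Phi\colon L\to L'$. A \df{pair} $p=(W,W')$ consists of compact subalgebras such that $\Phi$ restricts to $W\to W'$. By Lemma \ref{lem:compact}, pairs form a directed set under inclusion, and every compact subalgebra of $L$ or of $L'$ occurs in some pair. By \eqref{eq:rep}, each pair determines a unique cdga map
\begin{equation}\label{eq:f}
f_p\colon C^*(W')\to C^*(W)\quad\text{such that}\quad (f_p)_\sharp\tau_{W'}=\Phi_*\tau_W .
\end{equation}
These maps are compatible with restriction and with composition of morphisms.

\subsection{CE-equivalences}

\begin{definition}
For a graded vector space $V$, put $H^c(L;V):=\varinjlim_W\Hom(H(C^*(W)),V)$, where $\Hom$ is the graded space of homogeneous linear maps. Precomposition with the maps $H(f_p)$ defines $\Phi_*\colon H^c(L;V)\to H^c(L';V)$. We say that $\Phi$ is a \df{CE-equivalence} if $\Phi_*$ is bijective for every $V$.
\end{definition}

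If $L$ and $L'$ are compact, this just says that $C^*(L')\to C^*(L)$ is a quasi-isomorphism. In general we have the following criterion. Let $V_\omega$ be the graded vector space that has countably infinite dimension in each degree.

\begin{proposition}\label{prop:pro}
The following are equivalent:
\begin{enumerate}
\item $\Phi$ is a CE-equivalence.
\item $\Phi$ induces an isomorphism on $H^c(-;V_\omega)$.
\item For each pair $p$ there is a pair $q\ge p$ such that $H(\Cone f_q)\to H(\Cone f_p)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Directed colimits and $\Hom(-,V)$ are exact. So $\Phi_*$ is bijective on $H^c(-;V)$ if and only if $\varinjlim_p\Hom(H(\Cone f_p),V)=0$. Hence (3) implies (1), and (1) clearly implies (2).

Assume (2), and choose an injection $\lambda\colon H(\Cone f_p)\to V_\omega$. It vanishes in the colimit, so its composite with $H(\Cone f_q)\to H(\Cone f_p)$ is zero for some $q\geq p$. Since $\lambda$ is injective, (3) follows.
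\end{proof}

\section{The Goldman--Millson theorem and its converse}\label{sec:GM}

\begin{theorem}\label{thm:main}
For a morphism $\Phi\colon L\to L'$ in $\cLie$, the following are equivalent:
\begin{enumerate}
\item $\sMC(\Phi;B)$ is a homotopy equivalence for every cdga $B$.
\item $\pi_0\sMC(\Phi;B)$ is a bijection for every cdga $B$.
\item For each pair $p=(W,W')$ there is $\psi\in\MC(L\ct C^*(W'))$ such that
\[
\Phi_*\psi\sim\tau_{W'}\ \text{ in }\sMC(L';C^*(W')),\qquad (f_p)_\sharp\psi\sim\tau_W\ \text{ in }\sMC(L;C^*(W)).
\]
\item $\Phi$ is a CE-equivalence.
\end{enumerate}
\end{theorem}

In (3), the element $\psi$ is a polynomial map $W'\to L$. The two relations say that its composites with $\Phi$ are homotopic to the inclusions of $W'$ and $W$.

Clearly (1) implies (2). We prove the other implications in the next three subsections.

\subsection{Necessity: $(2)\Rightarrow(3)\Rightarrow(4)$}
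Assume (2), and write $f=f_p$. Surjectivity for $B=C^*(W')$ gives $\psi$ with $\Phi_*\psi\sim\tau_{W'}$. By \eqref{eq:f},
\[
\Phi_*f_\sharp\psi=f_\sharp\Phi_*\psi\sim f_\sharp\tau_{W'}=\Phi_*\tau_W .
\]
Injectivity for $B=C^*(W)$ then gives $f_\sharp\psi\sim\tau_W$. This proves (3).

To deduce (4), we attach a homology class to each Maurer--Cartan element. Any $\alpha\in\MC(L\ct B)$ equals $g_\sharp\tau_W$ for some compact $W$ and some $g\colon C^*(W)\to B$. Let
\[
\chi(\alpha)\in H^c(L;H(B))
\]
be the class of $H(g)$. It does not depend on $W$, by directedness. It depends only on the component of $\alpha$. Indeed, an edge is given by a map $C^*(W)\to B\otimes\Om_1$ for some $W$, and the two evaluations $B\otimes\Om_1\to B$ agree on cohomology.

A homogeneous linear map $\lambda$ between coefficient spaces induces a map $\lambda_*$ on $H^c$. By construction,
\[
\chi(\Phi_*\alpha)=\Phi_*\chi(\alpha),\qquad \chi(g_\sharp\alpha)=H(g)_*\chi(\alpha),
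\]
and the class $[\lambda]\in H^c(L;V)$ of a map $\lambda\colon H(C^*(W))\to V$ equals $\lambda_*\chi(\tau_W)$.

Now assume (3). Given $\lambda\colon H(C^*(W'))\to V$, choose $\psi$ for the pair $(0,W')$. Then
\[
\Phi_*\lambda_*\chi(\psi)=\lambda_*\chi(\tau_{W'})=[\lambda],
\]
so $\Phi_*$ is surjective. Next let $\lambda\colon H(C^*(W))\to V$ satisfy $\Phi_*[\lambda]=0$. Then $\lambda\circ H(f_p)=0$ for some pair $p=(W,W')$. With $\psi$ chosen for $p$,
\[
[\lambda]=\lambda_*\chi(\tau_W)=\lambda_*\chi\bigl((f_p)_\sharp\psi\bigr)=(\lambda\circ H(f_p))_*\chi(\psi)=0 .
\]
So $\Phi_*$ is injective, and (4) holds.

\subsection{Towers of coefficients}
The idea for the remaining implication is to convert the vanishing in Prop.\ \ref{prop:pro}(3) into a filtered quasi-isomorphism, to which \ref{F1} applies.

Let $B_\bullet=(B_1\leftarrow B_2\leftarrow\cdots)$ be a tower of surjective cdga maps. For $X\in\cLie$, define
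\[
X\langle B_\bullet\rangle:=\varprojlim_i\,(X/\cF_iX)\otimes B_i,\qquad
\cF_nX\langle B_\bullet\rangle:=\varprojlim_{i\ge n}\,(\cF_nX/\cF_iX)\otimes B_i .
\]
All transition maps are surjective, so the quotient by $\cF_n$ is $\varprojlim_i(X/\cF_nX)\otimes B_i$. Hence the filtration is complete, and $X\langle B_\bullet\rangle=\varprojlim_iX\ct B_i$. Brackets and $\infty$-morphisms act levelwise. We obtain an object of $\cLie$, functorial in $X$ and $B_\bullet$, with natural strict projections to each $X\ct B_i$.

\begin{lemma}\label{lem:tower}\mbox{}
\begin{enumerate}
\item The functor $X\mapsto X\langle B_\bullet\rangle$ preserves fibrations and filtered quasi-isomorphisms.
\item Let $f\colon B'_\bullet\to B_\bullet$ be a map of towers such that every map $H(\Cone f_{i+1})\to H(\Cone f_i)$ is zero. Then $X\langle B'_\bullet\rangle\to X\langle B_\bullet\rangle$ is a filtered quasi-isomorphism for every $X$.
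\end{enumerate}
\end{lemma}

\begin{proof}
The filtered section provided by \ref{F2} induces a filtered section after applying $\langle B_\bullet\rangle$. So fibrations are preserved.

Let $\Phi$ be a filtered quasi-isomorphism, and let $C_{n,i}$ be the cone of the map that $\Phi_1$ induces on $\cF_n/\cF_i$. The cone of the induced map on $\cF_n$ is $\varprojlim_iC_{n,i}\otimes B_i$ in case (1), and $\varprojlim_i(\cF_nX/\cF_iX)\otimes\Cone f_i$ in case (2). In both towers the maps are surjective. By the K\"unneth formula they are zero on cohomology. Now apply \ref{F5}.
\end{proof}

Take the tower to be constant. Together with \ref{F1}, the lemma shows that $\sMC(-;B)$ sends fibrations to Kan fibrations, and filtered quasi-isomorphisms to homotopy equivalences. By the previous subsection, \emph{every filtered quasi-isomorphism is a CE-equivalence}.

\subsection{Sufficiency: $(4)\Rightarrow(1)$}
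Factor $\Phi$ as a filtered quasi-isomorphism followed by a fibration. The first factor satisfies both (1) and (4). So we may assume that $\Phi$ is a fibration. In that case we can strengthen (3).

\begin{proposition}\label{prop:vertical}
Let $\Phi$ be a fibration and a CE-equivalence, and let $p=(W,W')$ be a pair. There exist
\[
\psi\in\MC(L\ct C^*(W')),\qquad h\in\MC\bigl(L\ct(C^*(W)\otimes\Om_1)\bigr)
\]
such that $\Phi_*\psi=\tau_{W'}$, the edge $h$ joins $(f_p)_\sharp\psi$ to $\tau_W$, and $\Phi_*h$ is the degenerate edge at $\Phi_*\tau_W$.
\end{proposition}

\begin{proof}
By Prop.\ \ref{prop:pro}, there are pairs $p=p_1\le p_2\le\cdots$, say $p_i=(W_i,W_i')$, such that each map $H(\Cone f_{p_{i+1}})\to H(\Cone f_{p_i})$ is zero. Put $A_i=C^*(W_i)$ and $A'_i=C^*(W'_i)$, and let $f\colon A'_\bullet\to A_\bullet$ be the resulting map of towers. Consider the commutative square
\[
\begin{CD}
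\sMC(L\langle A'_\bullet\rangle)@>{f_\sharp}>>\sMC(L\langle A_\bullet\rangle)\\
@V{\Phi_*}VV @VV{\Phi_*}V\\
\sMC(L'\langle A'_\bullet\rangle)@>{f_\sharp}>>\sMC(L'\langle A_\bullet\rangle).
\end{CD}
\]
By Lemma \ref{lem:tower} and \ref{F1}, the horizontal maps are homotopy equivalences and the vertical maps are Kan fibrations. Therefore $f_\sharp$ induces homotopy equivalences on the vertical fibers.

The universal elements are compatible with restriction. They define vertices $\tau=(\tau_{W_i})_i$ of the upper right space and $\tau'=(\tau_{W'_i})_i$ of the lower left space, with $f_\sharp\tau'=\Phi_*\tau$. So the fiber over $\tau'$ has a vertex whose image is joined to $\tau$ by an edge within the fiber over $\Phi_*\tau$. Project this vertex and this edge to the level $i=1$.
\end{proof}

Now fix a cdga $B$. The map $\sMC(\Phi;B)$ is a Kan fibration, so it suffices to show that the fiber $Y$ over each vertex $y$ is contractible. Let $Z\subseteq Y$ be a finite simplicial subset, possibly empty. By Lemma \ref{lem:compact}, there is a pair $p=(W,W')$ with $Z\subseteq\sMC(W;B)$ and $y\in\sMC(W';B)$. Take $\psi$ and $h$ as in Prop.\ \ref{prop:vertical}.

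Let $g_y\colon C^*(W')\to B$ correspond to $y$ under \eqref{eq:rep}. Then $x:=(g_y)_\sharp\psi$ is a vertex of $Y$, so $Y$ is nonempty.

An $m$-simplex $z$ of $Z$ corresponds to a map $g_z\colon C^*(W)\to B\otimes\Om_m$. Since $z$ lies over $y$, we have $g_zf_p=g_y\otimes1$. An $m$-simplex $\theta$ of $\Delta^1$ gives a map $\theta^*\colon\Om_1\to\Om_m$. Multiplying these two maps gives $g_z\cdot\theta^*\colon C^*(W)\otimes\Om_1\to B\otimes\Om_m$. The formula
\[
\mathcal H(z,\theta):=(g_z\cdot\theta^*)_\sharp h
\]
defines a simplicial map $Z\times\Delta^1\to\sMC(L;B)$. It takes values in $Y$, because
\[
\Phi_*\mathcal H(z,\theta)=(g_z)_\sharp\Phi_*\tau_W=\Phi_*z .
\]
Its two ends send $z$ to $(g_zf_p)_\sharp\psi=x$ and to $(g_z)_\sharp\tau_W=z$. So every finite simplicial subset of the nonempty Kan complex $Y$ is null-homotopic in $Y$. Hence $Y$ is contractible. This completes the proof of Thm.\ \ref{thm:main}.\qed

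\section{The maximal homotopy theory in $\cLie$}

\begin{theorem}\label{thm:cfo}
The category $\cLie$ is a CFO with the CE-equivalences as weak equivalences and the usual fibrations. For every cdga $B$, the functor $\sMC(-;B)$ is exact. In any CFO structure on $\cLie$ for which all these functors are exact, every weak equivalence is a CE-equivalence.
\end{theorem}

\begin{proof}
The axioms that involve only fibrations hold by \ref{F1}. The CE-equivalences contain the isomorphisms and satisfy ``2 out of 3'', since $H^c(-;V)$ is a functor. The path objects of \cite{Rog} remain path objects, since filtered quasi-isomorphisms are CE-equivalences.

The functor $\sMC(-;B)$ preserves the terminal object and fibrations. By \ref{F1}, applied to each $B\otimes\Om_m$, it preserves pullbacks along fibrations. By Thm.\ \ref{thm:main}, a fibration is a CE-equivalence if and only if every $\sMC(-;B)$ sends it to an acyclic Kan fibration. Acyclic Kan fibrations are stable under pullback, so acyclic fibrations in $\cLie$ are too. This proves the remaining axiom, as well as exactness.

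Finally, exact functors preserve weak equivalences by Brown's factorization lemma. So the last claim follows from Thm.\ \ref{thm:main}.
\end{proof}

Example \ref{ex:henon} shows that this class is strictly larger than the class of filtered quasi-isomorphisms.

\section{Morphisms of finite defect}

A \df{periodic field} is a cdga $\kappa=\FF[u^{\pm1}]$ with zero differential, where $|u|=2$ and $\FF\supseteq\kk$ is an algebraically closed field. A \df{point} of a cdga is a map to a periodic field.

\begin{theorem}\label{thm:defect}
Suppose $\bigoplus_nH(\gr_n\Cone\Phi_1)$ is finite-dimensional. Then $\Phi$ is a CE-equivalence if and only if $\sMC(\Phi;\kappa)$ is a homotopy equivalence for every periodic field $\kappa$.
\end{theorem}

\subsection{Points of cell algebras}
A \df{cell extension} $A\to R$ of cdgas is obtained by successively adjoining free generators, each with differential in the algebra built so far. It is \df{finite} if there are finitely many generators. A cell extension is semifree as an $A$-module, and so is $R/A$.

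We use the model structure on unbounded cdgas \cite{Hin}. In it, cell extensions are cofibrations, and $\Map_A(R,B):=\Hom_A(R,B\otimes\Om_\bullet)$ computes the derived mapping space.

\begin{lemma}\label{lem:null}
A cdga $A$ with $H(A)\ne0$ has a point.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the odd elements and their differentials. Suppose $1\in J$. By the Leibniz rule, $1=dc+\nu$, where $\nu$ lies in the ideal generated by the odd elements. Then $\nu$ is nilpotent, so $dc$ is a closed unit. Hence $1=d(c\,(dc)^{-1})$, contradicting $H(A)\neq0$.

So $A/J$ is a nonzero, evenly graded commutative algebra with zero differential. Choose a homomorphism $\varphi$ from its underlying ungraded algebra to an algebraically closed field. Sending an element $a$ of degree $2i$ to $\varphi(a)u^i$ defines a point.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $R$ be a finite cell extension of $\kk$ or of a periodic field. If a dg $R$-module $M$ is not acyclic, then $M\otimes^{\mathbb L}_R\kappa$ is not acyclic for some point $R\to\kappa$.
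\end{lemma}

\begin{proof}
We may take $M$ semifree. We use induction on the number of generators, the case of no generators being clear. Write $R=R_1[x]$. By induction there is a point $R_1\to\kappa=\FF[u^{\pm1}]$ for which $N:=M\otimes_{R_1}\kappa$ is not acyclic. Now $N$ is a semifree module over $S:=R\otimes_{R_1}\kappa=\kappa[x]$, and it suffices to find a suitable point of $S$.

We have $dx=0$ in $S$. Otherwise $dx$ would be a unit of $\kappa$, and every $S$-module would be acyclic.

If $x$ is odd, then $N$ is an extension of $N\otimes_S\kappa$ by a shift of $N\otimes_S\kappa$. So the point $x\mapsto0$ works.

If $x$ is even, multiply it by a power of $u$ so that it has degree $0$. Then $H(N)$ is a nonzero $\FF[x]$-module. If it is not torsion, the flat point $S\to\overline{\FF(x)}[u^{\pm1}]$ works. If it is torsion, then $x-a$ has a nonzero kernel on $H(N)$ for some $a\in\FF$. In that case $N/(x-a)N$ is not acyclic, and the point $x\mapsto a$ works.
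\end{proof}

\begin{lemma}\label{lem:contract}
Let $\kappa\to S$ be a finite cell extension of a periodic field. Suppose $\Map_\kappa(S,\kappa')$ is contractible for every point $\kappa\to\kappa'$. Then $\kappa\to S$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose a $\kappa$-algebra map $\epsilon\colon S\to\kappa$, and translate the generators so that $\epsilon$ kills them. Assign positive weights to the generators in order, each at least the total weight of every monomial in its differential. This exhibits $S$ as the Chevalley--Eilenberg algebra over $\kappa$ of an $L_\infty$-algebra $T$ of finite rank with a finite filtration. For each cdga $B$ over $\kappa$ we have $\Map_\kappa(S,B)=\sMC(T\otimes_\kappa B)$, with $\epsilon$ corresponding to $0$.

Take $B=\kappa$. By \ref{F4}, $H^{-i}(T)=0$ for $i\ge1$. By periodicity, $T$ is acyclic. Hence $T\otimes_\kappa B$ is acyclic for every $B$. By \ref{F4} again, the loop space of $\Map_\kappa(S,B)$ at $\epsilon$ is contractible. This loop space is the derived mapping space from the homotopy pushout $\kappa\otimes^{\mathbb L}_S\kappa$ to $B$. By the Yoneda lemma, $\kappa\to\kappa\otimes_S^{\mathbb L}\kappa$ is a quasi-isomorphism. So the $S$-module $M:=\Cone(\epsilon)$ satisfies $M\otimes_S^{\mathbb L}\kappa\simeq0$.

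Let $\epsilon'\colon S\to\kappa'$ be any point. Since $\Map_\kappa(S,\kappa')$ is connected, some map $S\to\kappa'\otimes\Om_1$ joins $\epsilon'$ to the composite $S\xrightarrow{\epsilon}\kappa\to\kappa'$. The derived base changes of $M$ along these two points are both quasi-isomorphic to $M\otimes_S^{\mathbb L}(\kappa'\otimes\Om_1)$. So both are acyclic. By Lemma \ref{lem:detect}, $M$ is acyclic.
\end{proof}

\subsection{Proof of Thm.\ \ref{thm:defect}}
One direction follows from Thm.\ \ref{thm:main}. For the other, assume that every $\sMC(\Phi;\kappa)$ is a homotopy equivalence. Composition with a filtered quasi-isomorphism affects neither the hypotheses nor the conclusion.

\medskip\noindent\emph{Step 1: reduction to a strict fibration with finite-dimensional kernel.}
By \ref{F1}, we may assume that $\Phi$ is a fibration. Then $K:=\ker\Phi_1$ has finite-dimensional $H(\gr K)$. For each $n$, choose a graded subspace $U_n\subseteq\cF_nK$ that maps isomorphically onto a complement of the cocycles in $\gr_nK$. Let $C$ be the closure of $\sum_n(U_n+dU_n)$. It is a subcomplex, $\gr C$ is acyclic, and $\gr(K/C)\cong H(\gr K)$. In particular, $K/C$ is finite-dimensional.

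By \ref{F3}, $L\to L/C$ is a filtered deformation retraction of complexes. The homotopy transfer theorem \cite[Sec.\ 10.3]{LV} gives an $L_\infty$-structure on $L/C$ and an $\infty$-morphism $I\colon L/C\to L$ whose tangent map is the section. The transfer formulas are composites of filtered maps, so $I$ is a filtered quasi-isomorphism in $\cLie$. The composite $\Phi I$ is a fibration whose tangent map has kernel $K/C$.

By \ref{F2}, we may therefore assume that $\Phi$ is a strict fibration with finite-dimensional kernel $K$. Choose $N$ with $K\cap\cF_NL=0$.

\medskip\noindent\emph{Step 2: the relevant cell extensions.}
A strict fibration of compact algebras induces a cell extension on $C^*$. To see this, filter the kernel by its intersections with the $\cF_n$, and refine each finite-dimensional quotient by a complete flag of subcomplexes. Each step is then a central extension by one cocycle, which corresponds to adjoining one generator.

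Let $W'\subseteq L'$ be compact. Then $W:=\Phi_1^{-1}(W')$ is compact, $W\to W'$ is a strict fibration, and such pairs $(W,W')$ are cofinal. Put
\[
A=C^*(W'),\quad R=C^*(W),\quad A_0=C^*(W'/\cF_NW'),\quad R_0=C^*(W/\cF_NW).
\]
By Prop.\ \ref{prop:pro}, it suffices to show that $R/A$ is acyclic.

The maps $\kk\to A_0\to R_0$ are finite cell extensions, and $A_0\to A$ is a cell extension. The map $W/\cF_NW\to W'/\cF_NW'$ also has kernel $K$, so $R=A\otimes_{A_0}R_0$. Thus $R/A=A\otimes_{A_0}M_0$, where $M_0:=R_0/A_0$.

\medskip\noindent\emph{Step 3: the fibers over points.}
A point $A\to\kappa$ is a vertex of $\sMC(W';\kappa)\subseteq\sMC(L';\kappa)$. The fiber of the Kan fibration $\sMC(\Phi;\kappa)$ over this vertex is $\Map_A(R,\kappa)$, and it is contractible by assumption. The same holds after composing with any point $\kappa\to\kappa'$. So Lemma \ref{lem:contract} applies to $R\otimes_A\kappa$. It shows that $(R/A)\otimes_A\kappa$ is acyclic for every point of $A$.

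\medskip\noindent\emph{Step 4: conclusion.}
Regard $R/A$ as a semifree $A_0$-module. For any point $A_0\to\kappa$,
\[
(R/A)\otimes_{A_0}\kappa=(A\otimes_{A_0}\kappa)\otimes_\kappa(M_0\otimes_{A_0}\kappa).
\]
If the first factor is not acyclic, it has a point $\kappa'$ by Lemma \ref{lem:null}. This gives a point $A\to\kappa'$. By Step 3, the complex $(M_0\otimes_{A_0}\kappa)\otimes_\kappa\kappa'=(R/A)\otimes_A\kappa'$ is acyclic, and so the second factor is acyclic. In either case the tensor product is acyclic, by the K\"unneth formula over the graded field $\kappa$. Lemma \ref{lem:detect} for $A_0$ now shows that $R/A$ is acyclic.\qed

\section{Later pages of the spectral sequence}

Put $\cF_qL=L$ for $q\le1$, and $Z^q_r=\{x\in\cF_qL: dx\in\cF_{q+r}L\}$. The spectral sequence of $(L,d)$ has
\[
E_r^q=Z_r^q\big/\bigl(Z_{r-1}^{q+1}+dZ_{r-1}^{q-r+1}\bigr).
\]
Equivalently, $E_r^q$ is the image of $H(\cF_q/\cF_{q+r})\to H(\cF_{q-r+1}/\cF_{q+1})$.

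\begin{theorem}\label{thm:page}
Let $r\ge1$, and suppose $\Phi_1$ induces an isomorphism on $E_r$. Then $\sMC^{(r)}(L\ct B)\to\sMC^{(r)}(L'\ct B)$ is a homotopy equivalence for every cdga $B$. If $L=\cF_rL$ and $L'=\cF_rL'$, then $\Phi$ is a CE-equivalence.
\end{theorem}

Put $s=r-1$, and define
\[
\cG_pL^n:=\{x\in\cF_{p+s(n+1)}L^n\ :\ dx\in\cF_{p+s(n+2)}L^{n+1}\},\qquad \Dec L:=\cG_1L .
\]

\begin{lemma}\label{lem:dec}
With the filtration $\cG$, the assignment $L\mapsto\Dec L$ is a functor $\cLie\to\cLie$. If $\Phi_1$ induces an isomorphism on $E_r$, then $\Dec\Phi$ is a filtered quasi-isomorphism.
\end{lemma}

\begin{proof}
Each $\cG_pL$ is a subcomplex. In each degree, $\cG$ and $\cF$ define the same topology, so $\Dec L$ is complete.

Let $m\ge2$ and $x_i\in\cG_{p_i}L^{n_i}$ for $1\le i\le m$. Put $p=\sum p_i$ and $n=\sum n_i$. Any composite of brackets and components of $\Phi$, applied to $x_1,\dots,x_m$, lies in $\cF_{p+s(n+m)}$. If one input $x_i$ is replaced by $dx_i$, it lies in $\cF_{p+s(n+m+1)}$.

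In particular, $Q_m(x_1,\dots,x_m)\in\cF_{p+s(n+2)}$. By the $L_\infty$-relations, its differential is a sum of terms with an input $dx_i$ and, only when $m\ge3$, composites of two higher brackets. All these terms lie in $\cF_{p+s(n+3)}$. Hence $Q_m(x_1,\dots,x_m)\in\cG_pL^{n+1}$.

Likewise, the equation defining an $\infty$-morphism shows that $\Phi_m(x_1,\dots,x_m)$ and its differential both lie in $\cF_{p+s(n+2)}$. Hence $\Phi_m(x_1,\dots,x_m)\in\cG_pL'^{\,n}$. The case of $\Phi_1$ is immediate.

Finally, let $q=p+s(n+1)$. In degree $n$, the complex $\cG_p/\cG_{p+1}$ equals $Z_s^q/Z_s^{q+1}$. Its cocycles are represented by $Z_{s+1}^q$, and its coboundaries by $dZ_s^{q-s}$. So its $n$th cohomology is the degree $n$ part of $E_r^q$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:decMC}
The inclusion $\Dec L\subseteq L$ induces a homotopy equivalence $\sMC(\Dec L)\to\sMC^{(r)}(L)$.
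\end{lemma}

\begin{proof}
Write an $m$-simplex of $\sMC(L)$ as $\omega=\sum_{j=0}^m\omega_j$, where $\omega_j$ is a $j$-form with values in $L^{-j}$. Since the two filtrations give the same topology in each degree, $\sMC(\Dec L)$ is the simplicial subset of $\sMC(L)$ defined by
\[
\omega_0\in\cF_r,\qquad Q_1\omega_0\in\cF_{2r-1},\qquad Q_1\omega_1\in\cF_r .
\]
The Maurer--Cartan equation in form degrees $0$ and $1$ shows that the first condition implies the other two.

Let $N=L/\cF_rL$, and let $N_-\subseteq N$ be the subalgebra consisting of $N^{\le-2}$ and the cocycles of degree $-1$. We have shown that $\sMC(\Dec L)$ is the preimage of $\sMC(N_-)$ under the Kan fibration $\sMC(L)\to\sMC(N)$. The space $\sMC(N_-)$ has one vertex. By \ref{F4}, its inclusion into the component of $0$ in $\sMC(N)$ is a homotopy equivalence. The preimage of that component is $\sMC^{(r)}(L)$. The lemma follows, because weak equivalences of simplicial sets are stable under pullback along Kan fibrations.
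\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:page}]
The second description of $E_r$ and the K\"unneth formula give a natural isomorphism $E_r(L\ct B)\cong E_r(L)\otimes H(B)$. So we may assume $B=\kk$. By Lemma \ref{lem:dec} and \ref{F1}, $\sMC(\Dec\Phi)$ is a homotopy equivalence. Now apply Lemma \ref{lem:decMC}.

If $L=\cF_rL$, then $\sMC^{(r)}(L\ct B)=\sMC(L;B)$, and similarly for $L'$. So the last claim follows from Thm.\ \ref{thm:main}.
\end{proof}

\section{Examples and sharpness}\label{sec:ex}

\begin{example}[A CE-equivalence that no filtration detects]\label{ex:henon}
Let $L=L'=\kk^2$ in degree $0$, with all brackets zero. Filter them by $\cF_2L=0$, $\cF_4L'=L'$ and $\cF_5L'=0$. The polynomial map
\[
\Phi_*(a,b)=\bigl(a+b^2,\ b+(a+b^2)^2\bigr)
\]
defines a morphism in $\cLie$. It induces an automorphism of $C^*=\kk[a,b]$, so it is a CE-equivalence.

Suppose it were a filtered quasi-isomorphism for some complete filtrations. Since $\Phi_1$ is the identity, the two filtrations would coincide. But $\Phi_2(e_2,e_2)=2e_1$ and $\Phi_2(e_1,e_1)=2e_2$. So $e_2\in\cF_n$ would imply $e_2\in\cF_{4n}$, contradicting completeness.
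\end{example}

\begin{example}[The coefficients $V$ are needed]
Let $L$ be abelian with basis $x_j,y_j$ for $j\ge1$, where $|y_j|=-2j$ and $dx_j=y_j$. Put $x_j$ in filtration degree $1$ and $y_j$ in filtration degree $j$.

The Chevalley--Eilenberg chain complex $\Sym(L)$ is finite-dimensional in each degree. So it agrees with its completion, and it computes $H^c(L;\kk)$. Its cohomology is $\kk$. Thus $0\to L$ is an isomorphism on ordinary, completed and compactly supported homology with coefficients in $\kk$.

Now take $B=\kk[u]$ with $|u|=2$. Then $(L\ct B)^0=\prod_j\kk\,y_ju^j$, whereas $(L\ct B)^{-1}=\bigoplus_j\kk\,x_ju^j$. Hence $\pi_0\sMC(L;B)=H^0(L\ct B)$ is nonzero, and $0\to L$ is not a CE-equivalence.
\end{example}

\begin{example}[Finite defect is needed in Theorem \ref{C}]
For $n\geq0$, let $m_n=2^n+1$, and let $P_n$ be the polynomial $(x_n^{m_n}-x_{n+1}^{2m_n})/(x_n-x_{n+1}^2)$. Let $A$ be freely generated by $x_n,\xi_n,\eta_n,\zeta_n$, of degrees $0,-1,-1,-2$, with
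\[
dx_n=0,\qquad d\xi_n=x_n^{m_n},\qquad d\eta_n=x_n-x_{n+1}^2,\qquad d\zeta_n=\xi_n-x_{n+1}\xi_{n+1}-P_n\eta_n .
\]
We have $d^2=0$ because $m_{n+1}+1=2m_n$. Enumerate the generators so that each differential involves only earlier ones, and assign strictly increasing weights as in the proof of Lemma \ref{lem:contract}. Then $A=C^*(L)$ for a compact $L\in\cLie$.

A point $A\to\kappa$ kills the $x_n$, $\xi_n$ and $\eta_n$, and sends $\zeta_n$ to some $c_n\in\kappa^{-2}$. The edge given by $\zeta_n\mapsto tc_n$, $\xi_n\mapsto c_n\,dt$ and $x_n,\eta_n\mapsto0$ joins it to $0$. The linear part of $d$ is $\eta_n\mapsto x_n$, $\zeta_n\mapsto\xi_n$, so $L\ct\kappa$ is acyclic. By \ref{F4}, $\sMC(L;\kappa)$ is contractible for every periodic field $\kappa$.

On the other hand, $A$ maps to $\varinjlim\kk[x_n]/(x_n^{m_n})$, where $x_n\mapsto x_{n+1}^2$. In this colimit, $x_0=x_n^{2^n}$ is a nonzero nilpotent. So $H^0(A)\ne\kk$, and $0\to L$ is not a CE-equivalence.
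\end{example}

\begin{example}[Theorem \ref{D} is sharp]
Let $r\ge2$. Let $L$ have a basis $x,y$, of degrees $0,1$ and filtration degrees $r-1,2r-2$. Put $dx=y$ and $Q_2(x,x)=-2y$. Then $E_r(L)=0$ and $L=\cF_{r-1}L$. The element $tx$ is Maurer--Cartan exactly when $t-t^2=0$, so $\sMC(L)$ consists of two points. Hence, for $L\to0$, both assertions of Theorem \ref{D} fail if $\cF_r$ is replaced by $\cF_{r-1}$.
\end{example}

\end{document}
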